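\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\B{{\mathbb B}}
\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\supp}{supp}

\title{A Wiener-type criterion in pluripotential theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x$ be a point of the unit ball of $\C^n$, $n\ge2$. We prove that a plurifinely open set is pluri-thin at $x$ if and only if it has capacity density zero in the sublevel sets of every fundamental solution of the complex Monge-Amp\`ere equation with pole $x$. For any Borel set, we express the value at $x$ of the relative extremal function by the masses which fundamental solutions sweep onto the set. Both results come from an exact description of the $L^1$-closure of the set of fundamental solutions.
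\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2020}: 32U15, 32U20, 32W20, 31C40.

\section{Introduction}

Let $\B$ be the unit ball of $\C^n$ and let $\cP$ be the cone of non-positive plurisubharmonic (psh) functions on $\B$. We write $\MA(u):=(dd^cu)^n$, where $dd^c=\frac i\pi\partial\bar\partial$. The Bedford-Taylor capacity \cite{BT82} of a Borel set $E\subset\B$ is
$$\Capa(E):=\sup\Big\{\int_E\MA(\psi):\ \psi\in\cP,\ \psi\ge-1\Big\};$$
for other sets we use the outer capacity. The relative extremal function $u_E^*$ is the upper semicontinuous regularization of $\sup\{\psi\in\cP:\psi\le-1\text{ on }E\}$.

A set $E$ is \emph{pluri-thin} at $x$, or simply \emph{thin}, if there is a psh function $\psi$ near $x$ with $\psi(x)=0$ and $\psi<-1$ on $E\setminus\{x\}$ near $x$. Equivalently, $x$ is not a limit point of $E$ in the plurifine topology, which is the topology generated by psh functions \cite{BT87,Kl91}.

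Thinness governs the pointwise behaviour of the functions of pluripotential theory. For instance, Vigny and Vu \cite{VV} proved that a function in the complex Sobolev space $W^*$ of Dinh and Sibony \cite{DS06} has Lebesgue points outside a pluripolar set. They use plurifine continuity, a psh majorant, and the fact that thin sets have Lebesgue density zero. The converse of this last fact is false, and one is led to the old question of deciding thinness at a \emph{given} point from the size of the set.

For $n=1$ the answer is Wiener's criterion. It has analogues for the $p$-Laplacian \cite{KM94} and for real Hessian equations \cite{La02}. For $n\ge2$ there are sufficient capacity conditions for regularity \cite{Si97} (see \cite{Ah26} for H\"older regularity), a description of extremal functions of open sets by analytic discs \cite{Po91}, and a description of pluripolar sets by Dirichlet forms \cite{FO87}. To our knowledge, no capacity condition was known to be both necessary and sufficient for thinness. In fact, no condition on unitary invariants of the parts of $E$ in dyadic shells can be so, see Example \ref{ex}.

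The discs in Wiener's criterion are the sublevel sets of the fundamental solution, and this is the feature that we keep. Let $\cF$ be Cegrell's class \cite{Ce04}. It consists of the decreasing limits of bounded functions in $\cP$ with zero boundary values and uniformly bounded Monge-Amp\`ere masses. The set of \emph{fundamental solutions} with pole $x\in\B$ is
$$\cG_x:=\{g\in\cF:\ \MA(g)=\delta_x\}.$$
It has a single element if $n=1$ and is infinite otherwise. Every $g\in\cG_x$ satisfies $\Capa\{g<-t\}=t^{-n}$ (Lemma \ref{le-weak}), so that
$$D_g(E):=\limsup_{t\to\infty}\ t^n\Capa\big(E\cap\{g<-t\}\big)$$
is an upper density. \emph{In the rest of the paper $n\ge2$, unless otherwise stated.} Here is our main result.

\begin{theorem}\label{th-wiener}
Let $x\in\B$ and $E\subset\B$.

(i) If $E$ is thin at $x$, then $D_g(E)=0$ for every $g\in\cG_x$.

(ii) If $E$ is plurifinely open and is not thin at $x$, then $D_g(E)\ge c_n$ for every $g$ in a dense $G_\delta$ subset of $\cG_x\subset L^1(\B)$. The constant $c_n>0$ depends only on $n$.
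\end{theorem}

Thus an arbitrary set $E$ is thin at $x$ if and only if $E\setminus\{x\}$ lies in an open set of density zero for all $g\in\cG_x$. Some hypothesis is needed in (ii), since a complex line through $x$ has zero capacity and is not thin. Assertion (ii) is false for $n=1$, where a series is unavoidable (Example \ref{ex}).

Our second result is an exact formula, which applies in particular to compact sets. For $v\in\cF$ and $E\subset\B$, put
$$v_E:=\big(\sup\{\psi\in\cP:\ \psi\le v\text{ on }E\}\big)^*,\qquad C_v(E):=\int_\B\MA(v_E).$$
This is the capacity of $E$ with the weight $v$ in place of the constant $-1$.

\begin{theorem}\label{th-recip}
For every Borel set $E\subset\B$ and every $x\in\B$,
$$-u_E^*(x)=\sup_{g\in\cG_x}C_g(E).$$
\end{theorem}

Hence $E$ is locally pluriregular at $x$, in the sense that $u^*_{E\cap B(x,r)}(x)=-1$ for all $r>0$, exactly when $\sup_gC_g(E\cap B(x,r))=1$ for all $r>0$.

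We also obtain a test for plurifine limits of complex Sobolev functions at a given point, and a version of the theorem of \cite{VV} for all fundamental solutions at once. Functions in $W^*$ are identified with their quasi-continuous representatives.

\begin{corollary}\label{cor}
Let $\varphi$ belong to $W^*$ on a neighborhood of $\overline\B$.

(i) Let $x\in\B$ and $c\in\R$. After a modification on a pluripolar set, $\varphi$ has plurifine limit $c$ at $x$ if and only if $D_g\{|\varphi-c|>\epsilon\}=0$ for all $\epsilon>0$ and $g\in\cG_x$.

(ii) For $x$ outside a pluripolar set and for all $g\in\cG_x$,
$$\lim_{t\to\infty}\int_\B|\varphi-\varphi(x)|\,\MA(\max(g,-t))=0.$$
\end{corollary}

We now describe the method. In dimension one, Theorem \ref{th-recip} is the classical reciprocity law of balayage, and it follows from the symmetry of the Green function. In higher dimension the Green function of the ball is not enough, and one has to produce fundamental solutions adapted to $E$. The next theorem says exactly how much freedom there is. Put
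$$\cS_x:=\Big\{v\in\cF:\ \int_\B(-\chi)\MA(v)\le-\chi(x)\ \text{ for all }\chi\in\cP\Big\}.$$

\begin{theorem}\label{th-closure}
The set $\cS_x$ is compact in $L^1(\B)$, and $\cG_x$ is a dense $G_\delta$ subset of $\cS_x$.
\end{theorem}

To prove it, we show that an $L^1$-small perturbation of a smooth function can move a fixed fraction of its Monge-Amp\`ere mass to $x$, along one analytic disc. The fraction depends only on $n$, and not on the ellipticity of the function. We then use the points of continuity of a semicontinuous functional, as in the Baire category approach to convex integration \cite{DLS09}.

Several ingredients come from earlier work. The discs are those of Poletsky \cite{Po91} and Bu-Schachermayer \cite{BS92}. Our model singularity is of the kind used by Cegrell \cite{Ce83} and Lelong \cite{Le83} to show that $\MA$ is discontinuous. For envelopes with prescribed singularities see \cite{RWN17}, and for the order on measures underlying $\cS_x$ see \cite{NW23}. The recent counterexample of Li and Xia \cite{LX26} to the zero-mass conjecture already showed how wild fundamental solutions can be.

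Section \ref{sec-closure} contains the construction and the proof of Theorem \ref{th-closure}. The other results are deduced in Section \ref{sec-wiener}.

\section{The closure of the set of fundamental solutions}\label{sec-closure}

Using an automorphism of $\B$, we assume from now on that $x=0$, and we write $\cG,\cS$ for $\cG_0,\cS_0$. A positive measure $\sigma$ on $\B$ is \emph{sub-Jensen} if $\int(-\chi)d\sigma\le-\chi(0)$ for all $\chi\in\cP$. Its mass is then at most $1$, and we call it \emph{Jensen} if the mass is $1$. Let $\lambda$ be the normalized length on $\T=\partial\D$.

\subsection{Reduction to smooth functions}
We use the following standard facts.

\begin{itemize}
\item[(F1)] If $v\in\cF$ and $v\le v'\in\cP$, then $v'\in\cF$ and $\int(-\chi)\MA(v')\le\int(-\chi)\MA(v)$ for all $\chi\in\cP$. If $v_j\in\cF$ decrease to $v$ and have bounded masses, then $v\in\cF$, $\MA(v_j)\to\MA(v)$ weakly, and these integrals converge \cite{Ce04}.
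\item[(F2)] For $v\in\cF$ one has $\|v\|^n_{L^n(\B)}\le C\int(1-|y|^2)\MA(v)$ \cite{Bl93}.
\item[(F3)] A finite measure vanishing on pluripolar sets is $\MA(v)$ for some $v\in\cF$. Moreover, $v\ge v'$ whenever $v'\in\cF$ and $\MA(v)\le\MA(v')$ \cite{Ce04}.
\item[(F4)] If $v\le v'$ are locally bounded psh functions, then $1_{\{v=v'\}}\MA(v)\le\MA(v')$. The same holds in $\cF$ if $\MA(v)$ vanishes on pluripolar sets \cite{KH09}.
\end{itemize}

\begin{lemma}\label{le-compact}
The set $\cS$ is compact in $L^1(\B)$. For every $\chi\in\cP$, the function $v\mapsto\int(-\chi)\MA(v)$ is lower semicontinuous on $\cS$.
\end{lemma}

\begin{proof}
By (F2), a sequence in $\cS$ has a subsequence $v_j$ converging in $L^1(\B)$ to some $v\in\cP$. The functions $(\sup_{l\ge j}v_l)^*\ge v_j$ decrease to $v$. By (F1), $v\in\cF$ and $\int(-\chi)\MA(v)\le\liminf\int(-\chi)\MA(v_j)$.
\end{proof}

We call $u$ \emph{admissible} if it is smooth and strictly psh on $\overline\B$, vanishes on $\partial\B$, and $\MA(u)$ is a Jensen measure.

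\begin{lemma}\label{le-adm}
Admissible functions are dense in $\cS$.
\end{lemma}

\begin{proof}
Every $v\in\cS$ is a decreasing limit of functions in $\cP\cap C^\infty(\B)$ \cite{Ce09}, and these belong to $\cS$ by (F1). So we may assume that $v$ is smooth in $\B$. Let $\mu:=\MA(v)$, and let $\mathcal A$ be the cone of psh functions continuous on $\overline\B$. For $\phi\in C(\partial\B)$ put
$$\mathfrak p(\phi):=\sup\Big\{\chi(0)-\int\chi\,d\mu:\ \chi\in\mathcal A,\ \chi\le\phi\text{ on }\partial\B\Big\}.$$
Since $\mu$ is sub-Jensen, $\mathfrak p(\phi)\le(1-\mu(\B))\max\phi$. The functional $\mathfrak p$ is superadditive, positively homogeneous, and non-negative on non-negative functions. The Hahn-Banach theorem gives a positive measure $\nu\ge\mathfrak p$ on $\partial\B$. Then $\sigma:=\mu+\nu$ satisfies $\chi(0)\le\int\chi\,d\sigma$ for all $\chi\in\mathcal A$. In particular, it is a probability measure.

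Let $\sigma'_j$ be the average of the images $A_*\sigma$ with respect to a smooth probability density compactly supported in the set of complex matrices $\{\|A\|<1,\ \|A-\mathrm{Id}\|<1/j\}$. Put $\sigma_j:=(1-1/j)\sigma'_j+dV/j$, where $dV$ is the normalized volume of $\B$. This is a Jensen measure. Its density is positive and smooth on $\overline\B$, because $\sigma$ is smooth near $0$ and $A\mapsto Ay$ is a submersion for $y\ne0$. By \cite{CKNS85}, $\sigma_j=\MA(u_j)$ with $u_j$ admissible.

As $A\to\mathrm{Id}$, we have $A_*\mu\to\mu$ in total variation. Since $\nu$ is carried by $\partial\B$, it follows that $\int(1-|y|^2)\,d|\sigma_j-\mu|\to0$. Let $\psi_j\in\cF$ solve $\MA(\psi_j)=|\sigma_j-\mu|$. By (F3), $|u_j-v|\le-\psi_j$, and $\psi_j\to0$ in $L^1$ by (F2).
\end{proof}

The main work lies in the following statement.

\begin{proposition}\label{pr-step}
There is $m\in(0,1)$, depending only on $n$, with the following property. Let $u$ be admissible, let $\mu:=\MA(u)$, and let $E\subset\B$ be plurifinely open and not thin at $0$. Then there are $v_j\in\cF$ converging to $u$ in $L^1(\B)$ such that

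(a) $\MA(v_j)=f_j\mu+m\delta_0$, where $0\le f_j\le1$ and $f_j\to1-m$ weakly$^*$ in $L^\infty(\B)$;

(b) there are compact sets $K_j\subset E$ and numbers $t_j\to\infty$ with $v_j<-t_j$ on $K_j$ and $t_j^n\Capa(K_j)\ge6^{-n}m/2$.
\end{proposition}

For Theorem \ref{th-closure} only (a) is needed, and one can take $E=\B$. We fix $u$ and $E$ until the end of the proof of the proposition.

\subsection{Choice of an analytic disc}
By the quasi-Lindel\"of property \cite{BT87}, $E$ is the union of a plurifinely open Borel set and a pluripolar set. The former is plurifinely dense in $E$, so we may assume that $E$ is Borel.

We will use the following observation; compare \cite[Lemma 3.1]{VV}. Let $y\in E$. Let $\sigma_j$ be probability measures whose supports shrink to $y$, such that every psh germ $\psi$ at $y$ satisfies $\psi(y)\le\int\psi\,d\sigma_j$ for large $j$. Then
\begin{equation}\label{eq-dens}
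\sigma_j(E)\to1 .
\end{equation}
Indeed, if $\psi(y)>-\infty$, upper semicontinuity and the submean inequality give $\int|\psi-\psi(y)|\,d\sigma_j\to0$.

Let $e_s(y)$ be the proportion of the volume of $B(y,s)$ occupied by $E$. It is continuous in $y$.

\begin{lemma}\label{le-pol}
For every $s\in(0,1)$ there are $s'\in(0,s)$, $\theta\in(1/2,1)$ and a polynomial map $h^E:\overline\D\to s\B$ with $h^E(0)=0$ and $\int e_{s'}(h^E(\theta\zeta))\,d\lambda(\zeta)>1/2$.
\end{lemma}

\begin{proof}
Let $\chi_j$ be the largest psh minorant of $-e_{1/j}$ on $s\B$. By Poletsky's theorem \cite{Po91}, $\chi_j(0)$ is the infimum of $-\int e_{1/j}\circ h\,d\lambda$ over closed analytic discs $h$ in $s\B$ centered at $0$. If the lemma fails, then $\chi_j(0)\ge-1/2$ for all large $j$. Hence $\chi:=(\limsup\chi_j)^*$ satisfies $\chi(0)\ge-1/2$. By \eqref{eq-dens}, $\chi=-1$ almost everywhere on $E\cap s\B$. The plurifinely open set $E\cap\{\chi>-1\}$ has zero volume, so it is empty by \eqref{eq-dens}. Thus $E$ is thin at $0$, a contradiction.
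\end{proof}

Write $y=(z,w)\in\C^{n-1}\times\C$, and extend $u$ to a smooth strictly psh function near $\overline\B$. For $p\in\overline\B$ put
$$|X|_p^2:=\sum u_{i\bar j}(p)X_i\overline{X_j},\qquad \ell(p):=\max\{|X_n|:|X|_p\le1\},$$
and $B_p(r):=\{y:|y-p|_p<r\}$. We denote by $C_n$ constants depending only on $n$. The parameter $\delta>0$ will always be so small that, for all $p$, the norms at points of $B_p(100\delta)$ differ by a factor of at most $1.01$, and $\mu(B_p(100\delta))\le C_n\delta^{2n}$.

\begin{lemma}\label{le-disc}
Let $\epsilon>0$. There is a compact set $Q\subset\B$ such that, for every small $\delta$, there is a polynomial map $h=(\hat h,q):\C\to\C^{n-1}\times\C$ with the following properties.

(i) $h(\overline\D)\subset Q$, $h^{-1}(0)=\{0\}$ and $q'(0)\ne0$.

(ii) $|\int\phi\circ h\,d\lambda-\int\phi\,d\mu|\le\epsilon$ for every $1$-Lipschitz function $\phi$.

(iii) On $\T$, the polynomial $q$ has no critical point and takes no value three times.

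(iv) For each $p\in\overline\B$ there is a finite union of arcs $I_p\subset\T$, containing $\T\cap h^{-1}(B_p(7\delta))$, such that
$$\Big|\int_{I_p}\log\frac{|w-q(\zeta)|}{\delta\ell(p)}\,d\lambda(\zeta)\Big|\le C_n\delta^{2n}\qquad\text{for }(z,w)\in B_p(3\delta).$$

(v) $\lambda\{\zeta\in\T:h(\theta\zeta)\in E\}>1/2$ for some $\theta\in(0,1)$.
\end{lemma}

\begin{proof}
Let $\mu_r$ be the image of $\mu$ under $y\mapsto ry$. Fix $r\in(1-\epsilon/2,1)$ such that $\mu_r\le2\mu$, and put $Q:=r^{1/4}\overline\B$. The measure $\mu_r$ is a compactly supported Jensen measure for $0$ in the ball $r^{1/2}\B$. By the Bu-Schachermayer theorem \cite{BS92}, it is a weak limit of measures $h^0_*\lambda$, where $h^0$ are polynomial discs in that ball centered at $0$. Given $\delta$, we can thus choose $h^0$ satisfying (ii) with $3\epsilon/4$, and
\begin{equation}\label{eq-h0}
\lambda\{h^0\in B_p(20\delta)\}\le C_n\delta^{2n}\qquad\text{for all }p\in\overline\B.
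\end{equation}

Choose $s$ such that $|X|\le4s$ implies $|X|_p\le\delta$ for all $p$, and apply Lemma \ref{le-pol}. Replacing $h^0(\zeta)$ by $h^0(\zeta^l)$ does not change $h^0_*\lambda$. So we may assume that $h^0$ is as small as we wish on $\{|\zeta|=\theta\}$. Next, choose a Laurent polynomial $V$ with values in $\C^n$ such that $|V(\zeta)|_{h^0(\zeta)}\le1$ and $|V_n(\zeta)|\ge\frac12\ell(h^0(\zeta))$ on $\T$. Put
$$h(\zeta):=h^0(\zeta)+h^E(\zeta)+\delta\zeta^MV(\zeta)+c\,\zeta+(0,c'\zeta^2).$$
Here $c\in\C^n$ with $|c|<s'/\theta$, the number $c'\in\C$ is small, and $M$ is large, independently of $c,c'$. On $\T$ we have $|h-h^0|_{h^0}\le2\delta$. For small $\delta$, this gives (ii) and $h(\overline\D)\subset Q$.

On $\T$ we have $\zeta q'(\zeta)=M\delta\zeta^MV_n(\zeta)+O(1)$ as $M\to\infty$. In particular $q'\neq0$ there. Divide $\T$ into $10M$ equal arcs, and let $I_p$ be the union of those which meet $h^{-1}(B_p(7\delta))$. For large $M$ we have $h^0(I_p)\subset B_p(20\delta)$, so $\lambda(I_p)\le C_n\delta^{2n}$ by \eqref{eq-h0}. On each arc $I$ of $I_p$, the speed of $q$ is at least $M\delta\ell(p)/3$ and its direction varies by less than $\pi/4$. Therefore
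$$\lambda\{\zeta\in I:|w-q(\zeta)|<\rho\,\delta\ell(p)\}\le C\rho\,\lambda(I)\qquad\text{for all }w\in\C,\ \rho>0,$$
with an absolute constant $C$. Also $|w-q|\le30\delta\ell(p)$ on $I_p$ when $(z,w)\in B_p(3\delta)$. These two bounds give (iv).

The average over $c$ of the quantity in (v) is $\int e_{s'}(h|_{c=0}(\theta\zeta))\,d\lambda$, which exceeds $1/2$. So (v) holds for a set of $(c,c')$ of positive measure. The remaining conditions hold for almost every $(c,c')$. Indeed, for fixed $c'$, the values of $c$ for which $h$ has a zero $\zeta\ne0$ lie on a complex curve in $\C^n$, and $q'(0)=0$ defines a hyperplane. Finally, for distinct $\zeta_1,\zeta_2,\zeta_3\in\T$, the equations $q(\zeta_1)=q(\zeta_2)=q(\zeta_3)$ determine $c'$ and the last coordinate of $c$ as smooth functions of these three real parameters. This defines a null set in $\C^2$.
\end{proof}

We record a consequence of (i). The ring $\C[\zeta]$ is a finite module over the subring $\C[h]$ generated by the components of $h$, and these components generate the ideal $(\zeta)$ of $\C[\zeta]$. Nakayama's lemma, applied to $\C[\zeta]/\C[h]$, gives a polynomial $\Delta$ with
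\begin{equation}\label{eq-cond}
\Delta(0)=1,\qquad \Delta\cdot\C[\zeta]\subset\C[h].
\end{equation}
In particular, $h^{-1}(h(\zeta))=\{\zeta\}$ whenever $\Delta(\zeta)\ne0$.

\subsection{Construction of a subsolution}
Fix $\epsilon,\delta,h$ as in Lemma \ref{le-disc}. For a small constant $c_0>0$ depending only on $n$, put
$$a:=c_0\delta^2,\qquad b:=c_0\delta^{2-2n},\qquad m:=a^{n-1}b=c_0^n.$$
Consider the finite map of degree $k:=\deg q$
$$\Psi:\C^{n-1}\times\C\to\C^n,\qquad\Psi(\xi,\zeta):=(\hat h(\zeta)+\xi,\ q(\zeta)).$$
It is biholomorphic near the origin. Where $w$ is not a critical value of $q$, it has $k$ local inverse branches $y\mapsto(\xi(y),\zeta(w))$. Choose a smooth family of Hermitian norms $\|\cdot\|_\zeta$ on $\C^{n-1}$, for $\zeta\in\C$, with $\|\xi\|_\zeta=|(\xi,0)|_{h(\zeta)}$ when $|\zeta|\le1$.

We first concentrate part of $dd^cu$ on the real hypersurface $\{|\zeta|=1\}$.

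\begin{lemma}\label{le-crease}
There is a psh function $u_1$ on $\B$ with $|u_1-u|\le\delta^2$ such that, near each $y_0\in\B$, the function
$$u_1-\tfrac12u-b\sum\log^+|\zeta(w)|$$
is psh. The sum is over the branches with $|\zeta|=1$ and $\|\xi\|_\zeta\le2\delta$ at $y_0$.
\end{lemma}

\begin{proof}
Cover $\overline\B$ by finitely many sets $B_p(\delta)$. On $B_p(3\delta)$ put
$$u_p:=u-\tfrac14|y-p|_p^2+b\int_{I_p}\log\frac{|w-q(\zeta)|}{\delta\ell(p)}\,d\lambda(\zeta).$$
By Lemma \ref{le-disc}(iv), the last term has modulus at most $\delta^2/4$ if $c_0$ is small. Hence $u_p\ge u-\delta^2/2$ on $B_p(\delta)$, and $u_p\le u-3\delta^2/4$ outside $B_p(2\delta)$. Let $u_1(y)$ be the maximum of the $u_p(y)$ which are defined. Near $y_0$, it is the maximum over those $p$ with $y_0\in B_p(3\delta)$.

It suffices to check the assertion for each such $u_p$. The function $\frac12u-\frac14|y-p|_p^2$ is psh on $B_p(3\delta)$. For a branch in the sum we have $h(\zeta)\in B_p(7\delta)$ at $y_0$, so $I_p$ is a neighborhood of this $\zeta$ in $\T$. The Riesz measure in $w$ of the integral is $q_*(\lambda|_{I_p})$. Locally it is therefore at least $\sum dd^c\log^+|\zeta(w)|$.
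\end{proof}

Fix once and for all a smooth function $\vartheta\le0$ on $(0,\infty)$ with $\vartheta(s)=\log s$ for $s\le1/2$ and $\vartheta(s)=0$ for $s\ge1$. Put
$$\beta(\xi,\zeta):=a\,\vartheta(\|\xi\|_\zeta/\delta).$$
Let $\Omega_\zeta:=dd^c_\xi\|\xi\|^2_\zeta$. If $c_0$ is small, there is a constant $R_0$ such that
\begin{equation}\label{eq-beta}
dd^c\beta\ge-\tfrac18\Omega_\zeta-R_0\,dd^c|\zeta|^2\qquad\text{for }|\zeta|<3.
\end{equation}
Where $\|\xi\|_\zeta<\delta/2$, this holds because $\log\|\xi\|_\zeta$ becomes psh after adding a large multiple of $|\zeta|^2$. Elsewhere $\beta$ is smooth and $dd^c_\xi\beta\ge-Cc_0\Omega_\zeta\ge-\frac1{16}\Omega_\zeta$. The mixed terms are then absorbed by the Cauchy-Schwarz inequality.

Let $\tau:\C^n\to[-1,1]$ be smooth, equal to $1$ on $\{\|\xi\|_\zeta\le\delta,\ |\zeta|\le3\}$ and to $-1$ outside $\{\|\xi\|_\zeta\le2\delta,\ |\zeta|\le4\}$. Let
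$$\Theta(y):=|y|^2+\sum_{q(\zeta)=w}|\zeta|^2,$$
which is continuous and psh. On an inverse branch we have $(d\xi,0)=dy-h'(\zeta)\,d\zeta$. By \eqref{eq-beta} and Lemma \ref{le-disc}(iii), there are a constant $R$ and an open annulus $A\supset\T$ such that, on every branch over $\B$,
\begin{align}
dd^c\tau&\ge-R\,dd^c\Theta,\label{eq-R1}\\
dd^c\beta&\ge-R\,dd^c\Theta&&\text{where }|\zeta|<3,\label{eq-R2}\\
dd^c\beta&\ge-\tfrac14dd^cu-R\,dd^c|w|^2&&\text{where }\zeta\in A.\label{eq-R3}
\end{align}

The curve $q(\T)$ has zero area. So the logarithmic potential of the area measure on a thin neighborhood of it is uniformly small on $\overline\D$. We get a continuous subharmonic function $\varrho(w)$ with
\begin{equation}\label{eq-rho}
|\varrho|\le\delta^2\ \text{ on }\overline\D,\qquad dd^c\varrho\ge2R\,dd^c|w|^2\ \text{ near }q(\T).
\end{equation}
We shrink $A$ so that the last inequality holds on $q(A)$ and $q$ takes no value three times on $A$.

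Let $P(z_1,w)$ be a non-zero polynomial vanishing on $h(\C)$, with $|P|\le1$ on $\B$. Then $P\circ\Psi=0$ on $\{\xi_1=0\}$. Fix $\Lambda$ with $kR\Theta\le\Lambda$ on $\B$. For $\kappa>0$ put
$$\pi_\kappa:=\max(\kappa\log|P|,\ kR\Theta-\Lambda)+\kappa kR\Theta.$$
We take $\kappa$ so small that $\pi_\kappa\le\delta^2$ on $\B$ and $2k\kappa\le\delta^2$.

Finally, for a large integer $N$ and $\alpha\in\T$, put
$$U:=\frac bN\log|\xi_1-\alpha\zeta^N|-b\log^+|\zeta|,\qquad\Gamma:=\max\big(U+\kappa\tau,\ \beta\,1_{\{|\zeta|<2\}}\big),$$
$$W(y):=u_1(y)+\varrho(w)+\pi_\kappa(y)-4\delta^2+\sum_{\Psi(\xi,\zeta)=y}\Gamma(\xi,\zeta),$$
where preimages are counted with multiplicity. The number $\alpha$ will be chosen at the very end. All statements about large $N$ are uniform in $\alpha$.

For large $N$ we have $U\le\kappa/2$ on $\Psi^{-1}(\B)$. Moreover $U\to0$ locally uniformly on $\{|\zeta|>1\}$ and on $\{|\zeta|<1,\ \xi_1\ne0\}$. Hence the compact set
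$$\Sigma_N:=\{\|\xi\|_\zeta\le\delta,\ |\zeta|\le2,\ U\le-\kappa\}$$
lies, for large $N$, in any given neighborhood of
\begin{equation}\label{eq-valley}
\{\|\xi\|_\zeta\le\delta,\ |\zeta|=1\}\ \cup\ \{\|\xi\|_\zeta\le\delta,\ |\zeta|\le1,\ \xi_1=0\}.
\end{equation}
In particular $\Psi(\Sigma_N)\subset\B$, provided $\delta$ is small, and the volume of $\Psi(\Sigma_N)$ tends to $0$. Outside $\Sigma_N$ we have $\Gamma\ge0$. The jump of the second entry of $\Gamma$ along $|\zeta|=2$ is not seen, because the first entry is positive where it occurs. Thus $\Gamma$ is continuous, and it is finite except at the origin.

\begin{lemma}\label{le-sub}
For large $N$, the function $W$ is psh on $\B$ and $W\le u$.
\end{lemma}

\begin{proof}
The inequality follows from $\Gamma\le2\kappa$ and the choice of $\kappa$. Since $W-u_1$ is continuous with values in $[-\infty,\infty)$, it is enough to prove plurisubharmonicity near a point $y_0\ne0$ whose last coordinate is not a critical value of $q$.

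For each branch, select one of the entries of $\Gamma$ which attain the maximum at $y_0$. Near $y_0$, $W$ is the maximum of the functions obtained from all such selections. We show that each of them is psh.

Suppose that the first entry is selected on a branch. By \eqref{eq-R1}, the term $\kappa\tau$ is compensated by the last term of $\pi_\kappa$. The function $U$ is psh near $y_0$ unless $|\zeta|=1$. In that case $\|\xi\|_\zeta\le2\delta$, for otherwise the first entry would be negative and the second zero. So the term $-b\log^+|\zeta|$ is compensated by $u_1-\frac12u$, according to Lemma \ref{le-crease}.

Suppose that the second entry is selected. Either it vanishes identically near $y_0$, or $(\xi,\zeta)\in\Sigma_N$ at $y_0$. Consider all branches of the latter type. If they all satisfy $\zeta\in A$, there are at most two of them, and they are compensated by $\frac12u+\varrho$, by \eqref{eq-R3} and \eqref{eq-rho}. If one of them has $\zeta\notin A$, then \eqref{eq-valley} shows that $|P(y_0)|$ is as small as we wish for large $N$. The maximum in $\pi_\kappa$ is then $kR\Theta-\Lambda$ near $y_0$, and this compensates all these branches by \eqref{eq-R2}.
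\end{proof}

\subsection{Mass estimates}
Near $0$ we have $W\circ\Psi=G+O(1)$, where
$$G:=\max\Big(a\log|\xi_1|,\dots,a\log|\xi_{n-1}|,\ \frac bN\log|\xi_1-\alpha\zeta^N|\Big).$$
The map $(\xi,\zeta)\mapsto(\xi,\xi_1-\alpha\zeta^N)$ has degree $N$, so $\MA(G)=a^{n-1}b\,\delta_0=m\delta_0$. Define
$$v:=\sup\{\psi\in\cP:\ \psi\le u,\ \ \psi\le W+O(1)\text{ near }0\}.$$
There is $s_0$, independent of $N\ge b/a$, such that $\Psi\{G\le-s_0\}\subset\B$. Indeed, on this set $|\xi_i|\le e^{-s_0/a}$ and $|\zeta|^N\le2e^{-s_0/a}$. Since $G$ is maximal outside the origin, every competitor $\psi$ satisfies $\psi\circ\Psi\le G+s_0$ on $\{G<-s_0\}$. Hence $v=v^*$ is a competitor, and
\begin{equation}\label{eq-v}
W\le v\le u,\qquad v\circ\Psi\le G+s_0\ \text{ on }\{G<-s_0\}.
\end{equation}

The function $u+C\log|y|$ is a competitor for large $C$, so $v\in\cF$. By the comparison of residual masses \cite[Lemma 4.1]{ACCH09}, $\MA(v)$ has mass $m$ at $0$. It vanishes on the open set $\{v<u\}\setminus\{0\}$ by the usual balayage argument. Together with (F4), this gives
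\begin{equation}\label{eq-MAv}
\MA(v)=f\mu+m\delta_0,\qquad0\le f\le1.
\end{equation}
In particular, by (F1), every function in $\cP$ lying above $v$ has total mass at most $2$.

Put $u_2:=u+\pi_\kappa-6\delta^2$. The definition of $W$ gives
\begin{equation}\label{eq-low}
v(y)\ge u_2(y)+\sum_{\Psi(\xi,\zeta)=y}(\beta\,1_{\Sigma_N})(\xi,\zeta).
\end{equation}
Since $\pi_\kappa\ge\kappa\log|P|$ and $\beta$ is locally integrable, we get
\begin{equation}\label{eq-L1}
\|u-v\|_{L^1(\B)}\le C_n\delta^2
\end{equation}
if $\kappa$ is small and then $N$ is large. It remains to find out where the mass at $0$ has been taken from.

\begin{lemma}\label{le-mass}
Let $\phi\in C_c^\infty(\B)$. There is a constant $C$, depending only on $u$ and $\phi$, such that if $\kappa$ is small enough and then $N$ is large enough,
$$\Big|\int\phi\,(1-f)\,d\mu-m\int\phi\circ h\,d\lambda\Big|\le C\delta.$$
\end{lemma}

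\begin{proof}
For a large number $L$, chosen before $\kappa$, put
$$v_1:=\max(v,u_2-L),\qquad v_2:=\max\big(v,\ u_2+\max(\kappa\log|P|,-L)\big).$$
Then $v\le v_1\le v_2\le u$. Since $\pi_\kappa\ge-\Lambda$, the functions $v_1,v_2$ are bounded independently of $\kappa$ and $N$. We compare the four Monge-Amp\`ere measures in turn.

\smallskip\noindent\emph{Step 1: from $v$ to $v_1$.} Choose polynomials $H_\pm(\zeta)$ with
$$\log|H_\pm|<\pm\phi\circ h\ \text{ on }\T,\qquad\log|H_\pm(0)|>\pm\int\phi\circ h\,d\lambda-\delta.$$
By \eqref{eq-cond}, $\Delta H_\pm^j=F_{\pm,j}\circ h$ for some polynomials $F_{\pm,j}$ on $\C^n$. Take $j$ large and truncate $\frac1j\log|F_{\pm,j}|$ from below. We obtain continuous psh functions $\chi_\pm$ on $\C^n$ with
$$\chi_\pm<\pm\phi\ \text{ on }h(\T),\qquad\chi_\pm(0)>\pm\int\phi\circ h\,d\lambda-\delta.$$
We fix $L$ so large that $\chi_\pm<\pm\phi$ on $T:=\Psi\{|\zeta|=1,\ \beta\le-L/k\}$.

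By \eqref{eq-low}, $v_1=v$ outside the compact set $Z_N:=\Psi(\Sigma_N\cap\{\beta\le-L/k\})$, which contains $0$. So $\MA(v_1)$ and $\MA(v)$ agree outside $Z_N$ and have the same mass on $Z_N$. Put $\nu_N:=1_{Z_N}\MA(v_1)$. As $\mu(Z_N)\to0$, the mass of $\nu_N$ tends to $m$, and (F1) gives
$$\int\chi_\pm\,d\nu_N\ge\int_{Z_N}\chi_\pm\MA(v)=m\chi_\pm(0)+o(1).$$
By \eqref{eq-valley}, any weak limit $\nu$ of the $\nu_N$ is supported in $T\cup\{P=0\}$. The Chern-Levine-Nirenberg inequality bounds $\int|\log|P||\,d\nu_N$ independently of $N$, so $\nu$ is carried by $T$. Thus $\pm\int\phi\,d\nu\ge m\chi_\pm(0)$. For large $N$ we conclude that
\begin{equation}\label{eq-s1}
\Big|\int\phi\,\big(\MA(v_1)-\MA(v)\big)+m\phi(0)-m\int\phi\circ h\,d\lambda\Big|\le\delta.
\end{equation}

\smallskip\noindent\emph{Step 2: from $v_1$ to $v_2$.} Let $Y:=\Psi\{\|\xi\|_\zeta\le\delta,\ |\zeta|=1\}$. Each slice $Y\cap\{w=w_0\}$ is a union of at most two sets of diameter at most $C\delta$. So, near this slice, $\phi$ is within $C\delta$ of a locally constant function. A partition of unity in $w$ gives a smooth function $\tilde\phi$ near $Y$ which locally depends only on $w$ and satisfies $|\tilde\phi-\phi|\le C\delta$. Adding to $\pm\tilde\phi$ a small function of $w$ with large Laplacian near $q(\T)$, as in \eqref{eq-rho}, we get psh functions $\chi'_\pm$ on a neighborhood $O$ of $Y$ with $|\chi'_\pm\mp\phi|\le C\delta$.

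By \eqref{eq-low}, $v_1=v_2$ outside $\Psi(\Sigma_N)\cap\{|P|\ge e^{-L/\kappa}\}$. By \eqref{eq-valley}, this is a compact subset of $O$ for large $N$. Integration by parts gives
$$\int_O\chi'_\pm\big(\MA(v_2)-\MA(v_1)\big)=\sum_{i=0}^{n-1}\int_O(v_2-v_1)\,dd^c\chi'_\pm\wedge(dd^cv_1)^i\wedge(dd^cv_2)^{n-1-i}\ge0.$$
Both measures have mass at most $2$, and therefore
\begin{equation}\label{eq-s2}
\Big|\int\phi\,\big(\MA(v_2)-\MA(v_1)\big)\Big|\le C\delta.
\end{equation}

\smallskip\noindent\emph{Step 3: from $v_2$ to $u$.} We have $0\le u-v_2\le6\delta^2+2\kappa|\log|P||$ and $\pm dd^c\phi\le C\,dd^cu$. Integrating by parts again,
$$\Big|\int\phi\,\big(\MA(u)-\MA(v_2)\big)\Big|\le C\int_{\supp\phi}\big(\delta^2+\kappa|\log|P||\big)\MA(u+v_2).$$
Since $u+v_2\ge2v$, the mass of $\MA(u+v_2)$ is at most $2^{n+1}$. The integral of $|\log|P||$ is bounded independently of $\kappa$ and $N$ by the Chern-Levine-Nirenberg inequality. So the right-hand side is at most $C\delta^2$ for small $\kappa$. Combining this with \eqref{eq-MAv}, \eqref{eq-s1} and \eqref{eq-s2} proves the lemma.
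\end{proof}

\begin{proof}[End of the proof of Proposition \ref{pr-step}]
Take $\epsilon=1/j$ and the first $j$ members of a sequence in $C_c^\infty(\B)$ which is dense in $L^1(\B)$. Choose $\delta$, $h$, $\kappa$ and $N$ in this order, with $\delta$ so small that the errors in \eqref{eq-L1} and in Lemma \ref{le-mass} are at most $1/j$ for these test functions. Let $v_j$ be the resulting function $v$. By Lemma \ref{le-disc}(ii) and \eqref{eq-MAv}, we get $v_j\to u$ and (a). We show that (b) holds for large $N$ and a suitable $\alpha$.

Put $t:=aN\log(1/\theta)$ and $\eta:=\theta^{-N}e^{-Nt/b}$, so that $\eta\to0$ as $N\to\infty$. The measure $\MA(\max(G,-t))$ is the pull-back of a multiple of the Haar measure of a torus by $(\xi,\zeta)\mapsto(\xi,\xi_1-\alpha\zeta^N)$. It is $m$ times the law of the point
$$\xi_1=\alpha\theta^N\omega^N,\qquad\xi_i=\theta^N\omega_i\ \ (1<i<n),\qquad\zeta=\theta\omega(1-\eta\omega_n)^{1/N},$$
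where $\omega,\omega_2,\dots,\omega_n$ are independent and uniformly distributed on $\T$.

By Lemma \ref{le-disc}(v), there is a compact set $T_0\subset\T$ with $\lambda(T_0)>1/2$ such that $h(\theta\omega)\in E$ and $(\Delta q')(\theta\omega)\ne0$ for $\omega\in T_0$. Fix $\omega\in T_0$ and let $\alpha$ also be uniformly distributed. The law of $\Psi(\xi,\zeta)$ is then the image of the Haar measure of $\T^n$ by a holomorphic polydisc centered at $h(\theta\omega)$, and this polydisc shrinks to its center as $N\to\infty$. We apply \eqref{eq-dens} and integrate in $\omega$. For large $N$, we find $\alpha$ and a compact set $K'$ of points as above, with $\omega\in T_0$, such that $K'$ has probability greater than $1/2$ and $K:=\Psi(K')\subset E$.

Consider the continuous psh function
$$\Phi(y):=\sum_{\Psi(\xi,\zeta)=y}\max(G(\xi,\zeta),-t).$$
It is bounded from above on $\B$ independently of $N$. For $\omega\in T_0$, the map $\Psi$ is biholomorphic near $(0,\theta\omega)$, and all other preimages of $h(\theta\omega)$ have $\xi\ne0$ by \eqref{eq-cond}. So on $K$ one term of $\Phi$ equals $-t$, and the others are bounded independently of $N$. For large $N$, the function $\max(\Phi,-2t)$ thus has oscillation at most $3t$ on $\B$ and equals $\Phi$ near $K$. Hence
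$$(3t)^n\Capa(K)\ge\int_K\MA(\Phi)\ge\int_{K'}\MA(\max(G,-t))\ge m/2.$$
By \eqref{eq-v}, $v\le-t+s_0<-t/2$ on $K$. This gives (b) with $K_j:=K$ and $t_j:=t/2$, which we may take larger than $j$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-closure}]
Let $u$ and $v_j$ be as in Proposition \ref{pr-step}. The family $\{\chi\in\cP:\chi(0)\ge-1\}$ is relatively compact in $L^1(\B)$, because the means of its elements over spheres centered at $0$ lie in $[-1,0]$. So the supremum $\epsilon_j$ of $|\int\chi\,(f_j-1+m)\,d\mu|$ over this family tends to $0$. As $\mu$ is Jensen,
$$\int(-\chi)\MA(v_j)\le(1+\epsilon_j)(-\chi(0))\qquad\text{for all }\chi\in\cP.$$
Consequently,
\begin{equation}\label{eq-tilde}
\tilde v_j:=(1+\epsilon_j)^{-1/n}v_j\in\cS,\qquad\tilde v_j\to u\ \text{ in }L^1(\B).
\end{equation}

Put $J(v):=\int(1-|y|^2)\MA(v)$. On $\cS$ we have $0\le J\le1$, and $\cG=\{J=1\}$. By Lemma \ref{le-compact}, $J$ is lower semicontinuous on the compact metric space $\cS$. Hence $\cG$ is a $G_\delta$ set and, by Baire's theorem, the points of continuity of $J$ are dense.

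Let $v$ be such a point. By Lemma \ref{le-adm}, it is a limit of admissible functions $u$, and then $J(u)\to J(v)$. For each such $u$, the functions in \eqref{eq-tilde} satisfy $J(\tilde v_j)\to(1-m)J(u)+m$. Continuity at $v$ now gives $J(v)=(1-m)J(v)+m$. Thus $J(v)=1$ and $v\in\cG$.
\end{proof}

\begin{remark}
The Lelong number at $0$ is upper semicontinuous on $\cS$ and vanishes on admissible functions. It is therefore zero for a generic element of $\cG$. So the phenomenon discovered in \cite{LX26} is the typical one in $\cF$. The example of \cite{LX26} has in addition an isolated singularity, which our argument does not provide.
\end{remark}

\section{Proofs of Theorems \ref{th-wiener} and \ref{th-recip}}\label{sec-wiener}

We begin with two lemmas on the capacity of sublevel sets and on thin sets.

\begin{lemma}\label{le-weak}
Let $g\in\cG$.

(i) For $\chi\in\cP$ and $t>0$, we have $t^n\Capa(\{\chi<-1\}\cap\{g<-t\})\le-\chi(0)$.

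(ii) $\Capa\{g<-t\}=t^{-n}$.

(iii) For every $s>0$, $t^n\Capa(\{g<-t\}\setminus s\B)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $K$ be a compact subset of the open set in (i). The measure $\MA(u_K^*)$ is carried by $K$ and has mass $\Capa(K)$. Since $tu_K^*\ge g$, (F1) gives
$$t^n\Capa(K)\le\int(-\chi)\MA(tu_K^*)\le-\chi(0).$$
This proves (i). Taking $\chi$ constant, we get the upper bound in (ii). For $t'>t$, $\MA(\max(g,-t'))$ is a probability measure, and it is carried by $\{g\le-t'\}$ by \cite[Theorem 4.1]{KH09}. Letting $t'\to t$ gives the lower bound.

For (iii), let $\psi\in\cP$ with $\psi\ge-1$, and put $g_t:=\max(g,t\psi-t)$. Then $g\le g_t\le\max(g,-t)$, and $g_t=t\psi-t$ on the open set $\{g<-2t\}$. By (F1),
$$t^n\int_{\{g<-2t\}}|y|^2\MA(\psi)\le\int|y|^2\MA(g_t)\le1-J(g_t)\le1-J(\max(g,-t)).$$
The last term does not depend on $\psi$ and tends to $1-J(g)=0$.
\end{proof}

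\begin{lemma}\label{le-thin}
If $E$ is thin at $0$ and $\epsilon>0$, there are $s>0$ and $\chi\in\cP$ with $\chi(0)=-2\epsilon$ and $\chi<-1$ on $(E\cap s\B)\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\psi$ be as in the definition of thinness. Choose $r<1$ with $\psi<\epsilon$ on $r\overline\B$, and $\eta>0$ with $\eta\log r=-\epsilon$. Put $\chi:=\max(\psi-2\epsilon,\eta\log|y|)$ on $r\B$ and $\chi:=\eta\log|y|$ elsewhere. Any small $s$ will do.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-wiener}]
If $E$ is thin at $0$, Lemma \ref{le-thin} and Lemma \ref{le-weak}(i), (iii) give $D_g(E)\le2\epsilon$ for every $\epsilon>0$. This is (i).

For (ii), put $c_n:=6^{-n}m/3$. Let $\mathcal U_l$ be the set of $v\in\cS$ for which there are $t>l$ and a compact set $K\subset E$ with $v<-t$ on $K$ and $t^n\Capa(K)>c_n$. By Hartogs' lemma, $\mathcal U_l$ is open in $\cS$. By Proposition \ref{pr-step}(b), the functions $\tilde v_j$ of \eqref{eq-tilde} belong to $\mathcal U_l$ for large $j$. So $\mathcal U_l$ is dense, by Lemma \ref{le-adm}. By Theorem \ref{th-closure} and Baire's theorem, $\cG\cap\bigcap_l\mathcal U_l$ is a dense $G_\delta$ set. Each of its elements satisfies $D_g(E)\ge c_n$.
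\end{proof}

For Theorem \ref{th-recip} we need sub-Jensen measures which do not charge pluripolar sets.

\begin{lemma}\label{le-minimax}
Let $K\subset\B$ be compact and $\epsilon>0$. There is a sub-Jensen measure $\sigma$, carried by $K$ and vanishing on pluripolar sets, with $\sigma(K)\ge-u_K^*(0)-\epsilon$.
\end{lemma}

\begin{proof}
Let $\nu:=\MA(u_K^*)$. The expression $\int(1+\chi)\,d\sigma-\chi(0)$ is affine in the bounded function $\chi\in\cP$. It is affine and continuous in $\sigma$ on the set $\{0\le\sigma\le2^j\nu\}$, which is convex and compact for the weak$^*$ topology of $L^\infty(\nu)$. Its infimum in $\chi$ is $\sigma(K)$ if $\sigma$ is sub-Jensen, and $-\infty$ otherwise. The minimax theorem gives
$$\max\{\sigma(K):\ \sigma\le2^j\nu\text{ sub-Jensen}\}=\inf_\chi\Big(2^j\int(1+\chi)^+d\nu-\chi(0)\Big).$$
Let $\gamma\le1$ be the supremum of these numbers over $j$. Choose $\chi_j$ for which the bracket is at most $\gamma+1/j$. Then $\chi_j(0)\ge-\gamma-1/j$ and $\sum_j\int(1+\chi_j)^+d\nu<\infty$.

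The function $\chi:=(\limsup\chi_j)^*\in\cP$ satisfies $\chi(0)\ge-\gamma$. It equals $\limsup\chi_j$ outside a pluripolar set, so $\chi\le-1\le u_K^*$ holds $\nu$-almost everywhere. The domination principle \cite{BT82} gives $\chi\le u_K^*$ on $\B$. Hence $\gamma\ge-u_K^*(0)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-recip}]
We write q.e.\ for ``outside a pluripolar set''. Negligible sets are pluripolar, and every pluripolar set lies in the polar set of an element of $\cP$. Therefore $v_E$ is the largest element of $\cP$ which is at most $v$ q.e.\ on $E$. Moreover $v_E\ge v$, with equality q.e.\ on $E$.

Let $g\in\cG$ and $0<\epsilon<1$. The open set $O:=\{u_E^*<-1+\epsilon\}$ contains $E$ up to a pluripolar set, so $g_O\le g_E$. Let $K_j$ be compact sets increasing to $O$. The bounded functions $\psi_j:=(\max(g,-j))_{K_j}$ decrease to $g_O$, and $\MA(\psi_j)$ is carried by $K_j$. Since $\psi_j\ge g$, (F1) gives
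$$(1-\epsilon)\,C_g(E)\le(1-\epsilon)\lim_j\int\MA(\psi_j)\le\lim_j\int(-u_E^*)\MA(\psi_j)\le-u_E^*(0).$$

We turn to the opposite inequality. The set function $E\mapsto\int(-u_E^*)\,dV$ is continuous along increasing sequences of sets and along decreasing sequences of compact sets \cite{BT82,Kl91}. By Choquet's capacitability theorem, there is an increasing sequence of compact subsets of $E$ whose extremal functions decrease to $u_E^*$. So we may assume that $E=K$ is compact.

Let $\sigma$ be given by Lemma \ref{le-minimax}, and let $v\in\cF$ solve $\MA(v)=\sigma$. Then $v\in\cS$, and $C_v(K)\ge\sigma(K)$ by (F4). By Theorem \ref{th-closure}, there are $g_j\in\cG$ converging to $v$ in $L^1$. The functions $(g_j)_K$ belong to $\cS$, so we may assume that they converge to some $v'\in\cS$. We have
$$v'=\limsup(g_j)_K=\limsup g_j\le v\qquad\text{q.e.\ on }K,$$
and hence $v'\le v_K$. By (F1) and Lemma \ref{le-compact},
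$$-u_K^*(0)-\epsilon\le C_v(K)\le\int\MA(v')\le\liminf C_{g_j}(K).$$
As $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use two results from \cite{VV}. First, $\varphi$ is plurifinely continuous outside a plurifinely closed pluripolar set $Z$. Second, $|\varphi|\le-\psi$ q.e.\ on $\B$ for some $\psi\in\cP$. The sets $\{|\varphi-c|>\epsilon\}\setminus Z$ are plurifinely open, and $D_g$ ignores pluripolar sets. So (i) follows from Theorem \ref{th-wiener}.

For (ii), let $x\notin Z$ with $\psi(x)>-\infty$. We may again assume that $x=0$. The measures $\mu_t:=\MA(\max(g,-t))$ are Jensen, are carried by $\{g\le-t\}$, and are dominated by $t^n\Capa$. The complement of
$$V:=\{|\varphi-\varphi(0)|<\epsilon,\ |\psi-\psi(0)|<\epsilon\}$$
is thin at $0$, so $\mu_t(V)\to1$ by Theorem \ref{th-wiener}(i). It follows that
$$\int_{\B\setminus V}(-\psi)\,d\mu_t\le-\psi(0)+\int_V\psi\,d\mu_t\le\epsilon+o(1).$$
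Thus $\limsup\int|\varphi-\varphi(0)|\,d\mu_t\le2\epsilon$ for every $\epsilon>0$.
\end{proof}

\begin{example}\label{ex}
For $j\ge4$, let $p_j:=(\frac34 2^{-j},0,\dots,0)$. When $2^l\le j<2^{l+1}$, choose $p'_j$ with $|p'_j|=|p_j|$ and with first coordinate $a_l:=\exp(-2^{l+1})$. Put
$$E:=\bigcup_jB(p_j,e^{-j^2}),\qquad E':=\bigcup_jB(p'_j,e^{-j^2}).$$
In each shell $\{2^{-j-1}<|y|\le2^{-j}\}$, these sets differ by a unitary map. The set $E$ is not thin at $0$, since the Wiener series $\sum j/j^2$ of its trace on the first axis diverges. On the other hand, the psh function
$$\sum_{l\ge2}l\,4^{-l}\log\big(|y_1-a_l|/2\big)$$
is finite at $0$, and is at most $-l$ on the balls of $E'$ with $2^l\le j<2^{l+1}$. So $E'$ is thin at $0$.

For $n=1$, replace the radii in $E$ by $e^{-j^2\log j}$. The Wiener series still diverges, while $t\Capa(E\cap\{\log|y|<-t\})=O(1/\log t)$. Hence Theorem \ref{th-wiener}(ii) fails in dimension one.
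\end{example}

\begin{remark}
Let $K$ be compact and locally pluriregular at $x$. For each $r>0$, Theorem \ref{th-recip} gives $g\in\cG_x$ with $C_g(K\cap B(x,r))$ close to $1$. We do not know for which $K$ a single $g$ can serve for all $r$.
\end{remark}

\end{document}
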